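# Trading zeros of closed 1-forms in families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moraga Ferrándiz showed that zeros of extremal index can be removed from a generic path of cohomologous closed 1-forms in dimension at least 3. We extend this in two directions. First, we remove zeros of intermediate index too, down to two consecutive indices, in every non-zero real cohomology class. Second, we remove centers from multi-parameter families in every dimension $n\ge2$, and for $n\ge 3$ we find the exact number of parameters for which this is possible.

## 1. Introduction

Let $M$ be a closed connected $n$-manifold and let $0\ne u\in H^1(M;\mathbb R)$. A *form* is a closed 1-form in the class $u$. A *center* is a non-degenerate zero of index $0$ or $n$. A path of forms is *generic* if it is Morse except at finitely many interior times. At each of these a pair of zeros of indices $(k,k+1)$ is born or dies, with local primitive
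$$x^3\mp(t-t_0)x-|y|^2+|z|^2,\qquad y\in\mathbb R^k .$$
The indices of a path are those of its non-degenerate zeros. Forms make up an affine space, so any two paths with the same ends are homotopic.

### Previous results

Every non-zero class contains a Morse form without centers (Arnoux–Levitt [AL], Latour [Lt]). Further indices can be removed from a single form under connectivity hypotheses [Lt, Sc].

For paths in an arbitrary class, the best result I know is that of Moraga Ferrándiz [MF]: *if $n\ge3$, two Morse forms without centers are joined by a generic path without centers.* He identifies the index range $[2,n-2]$ as the next step towards an obstruction theory for isotopy of non-singular forms. He also suggests shrinking the range further when the Novikov homology vanishes.

For circle-valued functions, centers were removed from paths by Gay–Kirby [GK], and on surfaces by Maksymenko [Ma]. Gay and Kirby also treat two-parameter families of real functions. For real functions on cobordisms, reduction to two indices is due to Cerf, Hatcher–Wagoner and Igusa [Ce, HW, Ig]. Closed forms present an extra difficulty: a path can contain infinitely many handle slides, including slides of a zero over itself [LM].

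### New results

**Theorem A.** *Let $1\le i<j\le n-1$. If $n\ge4$, assume that $(i,j)$ is neither $(1,2)$ nor $(n-2,n-1)$. Then any two Morse forms with all indices in $[i,j]$ are joined by a generic path with all indices in $[i,j]$.*

The case $(1,n-1)$ is the theorem of [MF]. The case $(2,n-2)$, $n\ge5$, is the step proposed there. Nothing is assumed about the periods of $u$, the fundamental group or the Novikov homology.

**Corollary (two-index theorem).** *If $2\le i\le n-3$, any two cohomologous non-singular closed 1-forms are joined by a generic path with only the indices $i$ and $i+1$.*

The two excluded ranges would require trading zeros of index $n-3$. This lies outside the usual range of handle trading even without parameters [Wa], and I make no claim about them.

Let $\mathcal I_u$ be the space of forms whose Hessian at every zero has both a positive and a negative eigenvalue. It is open in the $C^\infty$ topology. A generic path has no centers exactly when it lies in $\mathcal I_u$. So [MF] says that $\mathcal I_u$ is connected for $n\ge3$. Put $c_n=n(n+1)/2$.

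**Theorem B.** *For $n\ge2$, the space $\mathcal I_u$ is $(c_n-3)$-connected. For $n\ge3$ this is sharp for every $M$ and $u$: we have $\pi_{c_n-2}(\mathcal I_u)\ne0$.*

Thus the theorem of [MF] also holds on surfaces, and in dimension 3 the space $\mathcal I_u$ is 3-connected but not 4-connected.

To prove Theorem A, we show that the result of trading one zero is independent of all choices, up to harmless births and deaths. The effect of a handle slide never has to be computed. The local tools adapt Laudenbach's treatment of the cancellation and swallow-tail lemmas [La]. The shrinking argument in Lemma 8 is in the spirit of Stallings' engulfing. Theorem B builds on Calabi's link between harmonic forms and the absence of centers [Ca], and on a transversality argument like Honda's [Ho].

### Conventions

Let $\pi:\tilde M\to M$ be the universal cover. We write $h$ for a primitive of $\pi^*\alpha$, and also for local primitives. For a deck transformation $\tau$ we have $h\circ\tau=h+u(\tau)$.

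A set has *dimension $\le r$* if it lies in a countable union of smooth images of manifolds of dimension $\le r$. "General position" means Thom's multijet transversality theorem, applied to countably many conditions. To perturb a map *off* a closed set is to perturb it on the complement, in the strong topology, so little that its jets along the set are unchanged.

## 2. Reduction to a single zero

In Sections 2–7 we assume
$$0\le k\le n-4\quad\text{or}\quad(k,n)=(0,3).$$
With $\kappa=\min(2,k+1)$, this says
$$k+1+\kappa<n.\tag{1}$$
For Morse forms, write $\beta\sim\beta'$ if they are joined by a generic path whose births and deaths all have type $(k+1,k+2)$.

**Proposition 1.** *Suppose that $u$ contains a Morse form with no zero of index $\le k$. Consider a generic path from $\beta_0$ to $\beta_1$ with no index $<k$. Suppose it consists of a birth of type $(k,k+1)$, a Morse path, and a death involving the same zero of index $k$. Then $\beta_0\sim\beta_1$.*

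*Proof of Theorem A from Proposition 1.* We use the standard shift of births ([La, Lemma 2.5]; for closed forms, [MF, Lemma 20 and Proposition 22]). If $n>1$, a birth in a generic path can be moved to any earlier time. The new pair is carried along in a small ball containing no other zero, so the other zeros are unaffected. Symmetrically, a death can be postponed.

Take a generic path with no index $<k$, whose ends have no index $\le k$. Each zero of index $k$ is born and later dies. Choose one. Move all other births during its life to before its birth, and all other deaths during its life to after its death. Proposition 1 then replaces its life span by a path with only $(k+1,k+2)$ births and deaths. The number of $(k,k+1)$ births drops by one. By induction we remove the index $k$, introducing only the indices $k+1$ and $k+2$.

Start with any generic path between the given forms, and do this for $k=0,\dots,i-1$. Then do it to the negative of the path for $k=0,\dots,n-j-1$. The hypotheses on $(i,j)$ give (1) at every step. The second stage introduces only indices $\ge j-1\ge i$. ∎

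## 3. Two local modifications

Let $f$ be a Morse function on a compact interval, with no critical point at the ends, and let $c<\min f$. Put
$$g(x,y)=f(x)-|y|^2,\qquad B_f=\{(x,y):g(x,y)\ge c\},\qquad y\in\mathbb R^k .$$
Let $N:B_f\to M$ be an embedding with $N^*\alpha=dg$. Call a critical point $v_0$ of $g$:

- *true* if $N(v_0)$ is a non-degenerate zero of $\alpha$ of the same index;
- *false* if $N(v_0)$ is not a zero of $\alpha$.

**Lemma 2.** *A false critical point of index $l$ can be made true by a birth of type $(l,l+1)$, supported arbitrarily near it, which leaves $N^*\alpha$ unchanged.*

*Proof.* Fix a generic path of functions $\theta_r(s,z)$, $0\le r\le1$, on $\mathbb R\times\mathbb R^{n-k-2}$, invariant under $O(n-k-2)$, such that:

- $\theta_r=s$ for $r=0$, and also outside a fixed compact set;
- the only event is one birth of type $(0,1)$;
- $\theta_r(0)=0$ for all $r$, and the origin is the local minimum of $\theta_1$.

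To obtain the last property, take a path $\vartheta_r$ with the other properties and with final minimum $(s_1,0)$. Put $a_r=\vartheta_r(s_1,0)$. Compose $\vartheta_r(s+a_r,z)-a_r$ with a compactly supported invariant isotopy taking the origin to $(s_1-a_r,0)$.

Near $N(v_0)$ choose coordinates $(v,s,z)$ with $N(v)=(v,0,0)$ and $h=g(v)+s$. Let $\chi(v)$ be a cut-off function equal to 1 near $v_0$. Set
$$h_r=g(v)+\delta\,\theta_{r\chi(v)}(s/\delta,z/\delta).$$
Its $v$-derivative is $dg+O(\delta)\,d\chi$, which for small $\delta$ vanishes only at $v=v_0$. So the critical points of $h_r$ are those of $\theta_r$, with indices raised by $l$. ∎

Any two such coordinate germs can be joined by a path, after a reflection in $z$ if necessary. Since $\theta_r$ is invariant, the result is unique up to a deformation without births or deaths.

A *lowering* of $g$ is a function $\bar g=G(x,|y|^2)\le g$, equal to $g$ near $\partial B_f$, with $\partial_2G<0$. Lowerings form a convex set. Put $\bar f(x)=\bar g(x,0)$. Every $\bar f$ with $c<\bar f\le f$ and $\bar f=f$ near the ends arises in this way, also in compact families. Indeed, take
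$$\bar g=g-(f-\bar f)\,\chi\big(|y|^2/(f-c)\big),$$
where $\chi$ decreases from 1 near 0 to 0 near 1, and $\sup|\chi'|$ is close enough to 1.

**Lemma 3.** *Suppose all critical points of $g$ are true. A lowering $\bar g$ determines a form $\alpha[\bar g]$, equal to $\alpha$ outside an arbitrarily thin tube around $N$. Its zeros in the tube are the points $N(x,0)$ with $\bar f'(x)=0$. A non-degenerate maximum of $\bar f$ gives a non-degenerate zero of index $k+1$. The construction works with parameters, and any two sets of auxiliary choices are joined by a path.*

*Proof.* Let $\nu_0$ be a complement to the tangent bundle of $N$. The restriction $\alpha|_{\nu_0}$ vanishes at the critical points of $g$, which are non-degenerate. By Hadamard's lemma and a partition of unity, $\alpha|_{\nu_0}=dg\circ S$ for a bundle map $S:\nu_0\to TB_f$. The graph of $-S$ is a complement $\nu\subset\ker\alpha$. Such complements form an affine space.

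At a critical point, differentiating $\alpha|_\nu=0$ along $N$ shows that $\nu$ is Hessian-orthogonal to $N$. Since the point is true, the Hessian is positive definite on $\nu$.

Choose a metric. For $z\in\nu_v$ put $E(v,z)=\exp_{N(v)}\big(z+K|z|^2\,dN(\nabla g)\big)$. Then
$$h\circ E(v,z)=g(v)+\tfrac12\operatorname{Hess}h(z,z)+K|\nabla g|^2|z|^2+O(|z|^3).$$
For large $K$ the quadratic term is positive definite for all $v$. Hence, on a thin tube $|z|\le\delta$, the radial derivative of $h$ is positive for $z\neq0$.

Let $\omega$ be non-increasing, equal to 1 near 0 and to 0 near $\delta$. Define
$$\alpha[\bar g]=\alpha-d\big(\omega(|z|)\,(g-\bar g)(v)\big).$$
The radial derivative has not decreased. So the zeros in the tube lie on $z=0$, and they are the critical points of $\bar g$. The normal Hessian there is still positive definite.

The metric, $\nu$ and $\omega$ can be interpolated, after increasing $K$ and decreasing $\delta$. ∎

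## 4. Bands

Let $\alpha$ be Morse, with a zero $p$ of index $k$. Suppose we are given coordinates $(y,w)\in\mathbb R^k\times\mathbb R^{n-k}$ centered at $p$ in which $h=|w|^2-|y|^2$ near the disc
$$D_0=\{w=0,\ |y|\le1\}.$$
All families of forms in this section are constant near $D_0$. We take $c=-1$.

A *profile* is a function $f:[0,1]\to(-1,\infty)$ with $f=x^2$ near 0 and $f(1)<0$, whose only other critical point is a non-degenerate maximum. The corresponding maximum of $g$ is the *top*.

A *band* is a smooth map $N:B_f\to M$ with $N^*\alpha=dg$, whose top is true or false, and such that
$$N(x,y)=(y,\,x\,e(x))\quad\text{for small }x,$$
where $e$ is a smooth curve in $S^{n-k-1}$. Two bands are *disjoint* if their images meet only in $D_0$ and $e_1(0)\ne e_2(0)$.

An embedded band lets us remove $p$, as follows.

1. If the top is false, make it true by Lemma 2. This is a $(k+1,k+2)$ birth.
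2. Extend $N$ to $-\delta\le x\le1$ by extending $e$ and $f=x^2$.
3. Apply Lemma 3 with $\bar f'<0$ everywhere. This is possible because $f(1)<f(0)$.

The resulting form is Morse, and all choices can be interpolated. Write $T(\alpha,N)$ for its $\sim$-class.

**Lemma 4.**

(a) *$T$ is constant along smooth families of Morse forms with embedded bands, whose tops stay true or stay false.*

(b) *If $N_1,N_2$ are disjoint embedded bands, then $T(\alpha,N_1)=T(\alpha,N_2)$.*

(c) *Let $n\ge2k+3$. Every band with false top can be perturbed to an embedded one, and all embedded bands with false top give the same class. This defines $T$ for all bands with false top, and (a) remains valid for them.*

*Proof.* (a) The constructions work with parameters.

(b) Close to $D_0$ the bands consist of the points $(y,xe_a(x))$, $a=1,2$. The space of pairs of distinct points of $S^{n-k-1}$ is connected. So we can deform $e_1,e_2$ for small $x$, keeping $e_1(x)\neq e_2(x)$, until they are constant and opposite near 0. The bands then join into one embedding over $[-1,1]$. Its function $f$ has two maxima, separated by the minimum $f(0)=0$.

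Make both tops true, and call the result $\hat\alpha$. Let $\bar g_a$ be the lowering that defines $T(\alpha,N_a)$, extended by $g$. Then $\hat\alpha[\bar g_a]$ represents $T(\alpha,N_a)$, since it differs from the defining form by at most the birth at the other top.

Each $\bar f_a$ has exactly one critical point, a non-degenerate maximum. By Lemma 3 it suffices to join $\bar f_1$ to $\bar f_2$ through functions of this kind, with $-1<\bar f\le f$ and $\bar f=f$ near $\pm1$.

Choose $m$ with $\max f(\pm1)<m<0$. Composing with diffeomorphisms of $\mathbb R$, lower both maxima to the value $m$, without change near $\pm1$. Now $\bar f_a=m-s_a^2$, where $s_1,s_2$ are increasing diffeomorphisms onto the same interval that agree near $\pm1$. Interpolate their inverses linearly. The inequality $\bar f\le f$ persists, because $\{f\ge\lambda\}$ is an interval for every $\lambda<0$.

(c) Away from $p$, complete $h$ locally to coordinates $(h,\zeta)$ with $\zeta\in\mathbb R^{n-1}$. Away from $x=0$ we may perturb $\zeta\circ N$ freely. Since $n-1\ge2(k+1)$, a generic perturbation is an immersion. A coincidence $N(v)=N(v')$ requires $g(v)-g(v')$ to be a period of $u$. This confines $(v,v')$ to a set of dimension $\le2k+1$, on which $n-1>2k+1$ further equations must hold. So a generic perturbation is embedded.

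After a small change of $e$, the same count makes two embedded bands with false top disjoint. By (a) and (b), they give the same class.

Finally, an embedded band with false top persists for nearby forms: correct its heights by sliding along a gradient. So the class is locally constant in the form. ∎

## 5. Gradients

In Sections 5 and 6, $(\alpha_t)_{t\in[0,1]}$ is a Morse path with no index $<k$, and $u$ is as in Proposition 1. We assume that $h_t=|w|^2-|y|^2$ on a fixed chart $U_0=\{|y|,|w|\le3\}$ around $p$. We identify $U_0$ with its lift around a fixed point $P\in\tilde M$, and normalize $h_t(P)=0$.

A *gradient* of $\alpha$ is a vector field $\xi$ with $\alpha(\xi)<0$ off the zeros, which near the zeros is a negative Riemannian gradient. We always take $\xi=y\partial_y-w\partial_w$ on $U_0$. The stable manifold $W^s$ of a zero has codimension equal to its index, and the unstable manifold $W^u$ has dimension equal to its index.

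In $\tilde M$, write $a\succeq a'$ if $a=a'$ or a possibly broken orbit descends from $a$ to $a'$. We use the standard *compactness of broken orbits* (see [Lt, §2]). Suppose a sequence of pairs $a\succeq a'$ has one member in a compact set, and $h(a)-h(a')$ is bounded. Then a subsequence converges to a pair in the same relation. This also holds with $t$ varying. In particular, a half-orbit on which $h$ is bounded converges to a critical point.

Call a zero *low* if its index is $k$ or $k+1$, and *high* otherwise. Let $C$ be the union of the orbits joining low zeros and, if $k\ge1$, of the closed orbits. We choose a path of gradients $\xi_t$ such that for **every** $t$:

- **(G1)** No orbit descends from a low zero to a high zero.
- **(G2)** $C$ is swept out by the orbits through a set of dimension $\le\kappa-1$.

These properties follow from the one-parameter Kupka–Smale transversality theorem. In a generic path, the orbits from index $l$ to index $l'$, over all $t$, form a manifold of dimension $l-l'$, and the simple closed orbits form a 1-manifold. For $k=0$, (G2) holds because $C$ consists of finitely many separatrices. We may prescribe Kupka–Smale gradients at $t=0,1$.

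Fix $t$ and drop it from the notation. A *raising function* is a smooth $\varphi\ge0$ on $M$ that is locally constant near the zeros, vanishes near $D_0$, and has $\xi$ as a gradient of $\alpha+d\varphi$. Raising functions form a convex set.

**Lemma 5.** *Let $K\supset D_0$ be a compact subset of $M$ missing the stable manifolds of the high zeros, and let $L>0$. There is a raising function that vanishes near $K$ and is $\ge L$ at every high zero.*

*Proof.* We use the classical rearrangement lemma ([Mi, §4], [La, Lemma 2.1]). If $W^s(Q)\cap\{h\le a\}$ is a compact disc, the value at the critical point $Q$ can be raised to any number below $a$. The change is supported arbitrarily near the disc, is constant near $Q$, and keeps $\xi$ a gradient.

Let $Q$ be a lift of a high zero. Only finitely many critical points $Q'\succeq Q$ have $h(Q')\le h(Q)+L+1$, and they are high by (G1). Raise them above this level one at a time, always taking one that is maximal for $\succeq$ among those remaining. This gives a non-equivariant function $h_Q$ with gradient $\xi$ and $h_Q(Q)>h(Q)+L+1$. The difference $h_Q-h$ is locally constant near the critical points, and has compact support disjoint from $\pi^{-1}K$.

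Choose one $Q$ over each high zero. Let $h'$ be the regularized maximum [De, I.5.18], with smoothing parameter less than $1/2$, of $h$ and all the functions
$$h_Q\circ\tau^{-1}+u(\tau)-1 .$$
Locally, all but finitely many of these equal $h-1$ and do not contribute. The regularized maximum is smooth, symmetric, monotone, at least the ordinary maximum, and commutes with adding constants. So $h'$ is equivariant, and $dh'$ is a convex combination of the differentials of its arguments. The function $\varphi=h'-h$ has the required properties. ∎

## 6. Sheets

Let $\Delta=[0,1]\times D^k$ and $o=(0,0)$. The *axis* is $[0,1]\times\{0\}$. Consider quadruples $(F,f,\mu,\varphi)$ in which:

- $F:\Delta\to\tilde M$ is smooth and avoids the critical points;
- $f$ is a profile;
- $\mu>0$ is a smooth function on $(0,1]$, with $\mu(x)=x$ near 0 and $\mu^2(f+1)\le1$;
- $\varphi$ is a raising function.

Then $\sigma(x,y)=(x,\mu(x)y)$ embeds $B_f\cap\{x>0\}$ in $\Delta$. For $z\in\Delta$, let $m^-(z)$ and $m^+(z)$ be the infimum and supremum of $h+\varphi$ on the orbit of $F(z)$. They are upper and lower semicontinuous, respectively.

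The quadruple is a *presheet* if:

- **(S1)** $F(x,y)=(y,e(x))\in U_0$ near $o$, where $|e|=1$.
- **(S2)** $m^-<-1$ on $\partial\Delta\setminus\{o\}$, and $m^-\circ\sigma<g$.

It is a *sheet* if moreover:

- **(S3)** $m^+>\max f$ on $\Delta$.
- **(S4)** (Required only when $n\le2k+2$.) $F$ is an immersion nowhere tangent to $\xi$. If $F(z)\succeq\tau F(z')$ and $|u(\tau)|\le1+\max f$, then $z=z'$ and $\tau=1$.

For a presheet, the set $\Gamma=\{m^-\ge-1\}$ is compact, and $F(\Gamma)$ lies in the stable manifolds. For small $y\neq0$, the orbit of $(y,e)$ passes close to $D_0$ and descends below $-1$. So for small $x$, the set $\Gamma$ coincides with the axis, on which $m^-=0$.

**Lemma 6.**

(a) *A sheet determines a band for $\alpha+d\varphi$ with false top. The band is embedded if $n\le2k+2$.*

(b) *Being a presheet or a sheet is a convex condition on $\varphi$. It persists under small changes of $t$, and under $C^1$-small changes of $F$ that satisfy (S1) on a fixed neighborhood of $o$.*

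*Proof.* (a) For $x>0$, let $\tilde N(x,y)$ be the point on the orbit of $F(\sigma(x,y))$ where $h+\varphi=g(x,y)$. It exists by (S2) and (S3), and is smooth in $(x,y)$. For small $x$ we have $F(\sigma(x,y))=(xy,e(x))$, so $\tilde N(x,y)=(y,xe(x))$. Thus $N=\pi\tilde N$ extends to a band.

Assume (S4). Then $N$ is an immersion. If $\tilde N(v)=\tau\tilde N(v')$, then $|u(\tau)|=|g(v)-g(v')|\le1+\max f$. If both points have $x>0$, (S4) gives $v=v'$. If only $v$ has $x=0$, then $F(o)\succeq P\succeq\tau F(\sigma v')$, contradicting (S4). On $x=0$ the map is injective.

(b) Each $m^\pm(z)$ is infinite or is the value of $h+\varphi$ at a fixed critical point. This gives convexity.

Condition (S2) is automatic near $o$ by (S1). Elsewhere (S2) and (S3) are open, by semicontinuity and compactness.

For (S4), suppose there is a sequence of violations $(z,z',\tau)$ for data converging to the given sheet. By compactness of broken orbits we may assume that $\tau$ is constant and pass to a limit. Then $\tau=1$, and $z,z'$ have the same limit. The orbit segments involved are therefore short and lie near a regular point. This is impossible, because flowing $F$ for a short time is locally injective, uniformly for nearby data. ∎

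By Lemmas 6(a) and 4, every sheet has a class $T(\alpha+d\varphi,N)$, and this class is constant along families of sheets.

**Lemma 7.** *There is a presheet with $\varphi=0$.*

*Proof.* Let $h_*$ be a primitive of a Morse form with no zero of index $\le k$, and let $\xi_*$ be a negative Riemannian gradient of it. The forms are cohomologous, so $|h-h_*|\le R$ for some $R$.

Start with the disc $y\mapsto(\lambda(y),e)$. Here $e$ is a unit vector, and $\lambda$ is a diffeomorphism from $D^k$ onto the disc of radius 2, equal to the identity near 0. On its boundary $h=-3$.

The stable manifolds of $\xi$ have codimension $\ge k$. Perturb the disc so that its boundary misses them, and flow along $\xi$ until $h<-1-2R$ on the boundary. There $h_*<-1-R$.

The stable manifolds of $\xi_*$ have codimension $>k$. Perturb the whole disc off them, and flow along $\xi_*$ until $h_*<-1-R$ on the whole disc.

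Throughout this homotopy the boundary stays in $\{h<-1\}$, and the final disc lies there too. Parametrize the homotopy smoothly by $x\in[0,1]$, stationary for small $x$, and perturb it off the critical points. This gives $F$ satisfying (S1) and the first half of (S2).

Choose a small $\delta>0$ such that $\Gamma\subset\{x\le1-\delta,\ |y|\le1-\delta\}$, and such that $\Gamma\cap\{x\le\delta\}$ lies on the axis and has $m^-=0$. Take $f$ very large on $[\delta,1-\delta]$, and $\mu=(f+1)^{-1/2}$ on $[\delta,1]$. There are three cases.

- If $\sigma(x,y)\notin\Gamma$, then $m^-<-1\le g$.
- If $\sigma(x,y)\in\Gamma$ and $x\le\delta$, then $m^-=0<g$.
- If $\sigma(x,y)\in\Gamma$ and $x\ge\delta$, then $g\ge\delta(f+1)-1>\max h\circ F\ge m^-$.

So (S2) holds. ∎

The next lemma is the main step. The set $\Gamma$ is generically one-dimensional, so a presheet can be shrunk towards a set of dimension at most 2. There general position applies, however large $k$ is.

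**Lemma 8.** *Let one or two presheets $(F_a,f_a,\mu_a,\varphi_a)$ be given. Let $b\ge\max f_a$ for each $a$. Let $Y\subset M$ be a compact subset of the union of the unstable manifolds of the low zeros. There are deformations $F_{a,s}$, $0\le s\le 1$, of $F_a$, and a single raising function $\varphi$ vanishing near $Y$, such that:*

(i) *$(F_{a,s},f_a,\mu_a,\varphi_a)$ is a presheet for all $s$, and is a sheet for all $s$ if it is one for $s=0$;*

(ii) *$(F_{a,1},f_a,\mu_a,\varphi)$ is a sheet with $m^+>b$;*

(iii) *if $n\le2k+2$ and there are two presheets, the bands given by (ii) are disjoint.*

*Proof.* Regard the $F_a$ as one map $F$ on a disjoint union of copies of $\Delta$. Define $\Gamma$ on each copy using its own $\varphi_a$. Say that $F$ is *clean* on a set $S$ if:

- **(C1)** $F(S)$ misses the unstable manifolds of low zeros and the stable manifolds of high zeros.
- **(C2)** (Required only when $n\le2k+2$.) Along $S$, the map $F$ is an immersion not tangent to $\xi$. Distinct points of $S$ are sent by $\pi F$ to distinct orbits, none of them closed.

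When (C2) is required, we have $k\ge2$, $n\ge k+4$ and $n\ge6$. The perturbations in Steps 1–3 are small, so they respect (i) by Lemma 6(b).

*Step 1: clean near $o$ on the axis.* By (G2), $C$ meets the sphere $\{y=0,|w|=1\}$ in a set of dimension $\le\kappa-1$. By (1), this sphere has dimension greater than $\kappa$. Perturb the curves $e_a$ so that they miss $C$. If (C2) is required, also make them disjoint embedded arcs. Each non-constant orbit in $W^s(p)$ crosses the sphere exactly once. So $F$ is now clean on an initial segment of each axis.

Fix a small box $O=\{x\le x_0,|y|\le x_0\}$ on which (S1) holds, such that $\Gamma\cap\{x\le x_0\}$ lies in this segment.

*Step 2: clean on $\Gamma$.* Perturb $F$ off $O$ into general position. There it is transverse to all stable manifolds. So it misses those of the high zeros, and $\Gamma$ has dimension $\le1$. It also misses $C$, by (1). Since $F(\Gamma)$ lies in the stable manifolds of low zeros, (C1) holds on $\Gamma$.

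Orbits through $F(\Gamma)$ are not closed. The other possible failures of (C2) on $\Gamma$ are excluded as follows.

- The 1-jets with target in a stable manifold that are not injective modulo $\xi$ have codimension $\ge k+(n-k-1)>k+1$.
- Pairs of points on a common orbit in a stable manifold form a set of dimension $\le n-k+1$ in $M\times M$, and $2(k+1)+(n-k+1)<2n$.
- The orbits through $F(\Gamma\cap O)$ sweep out a set of dimension $\le2$, and $(k+1)+2<n$.

*Step 3: clean on a cone over $\Gamma$.* Put
$$Z=\text{axis}\ \cup\ \{(x,ry):(x,y)\in\Gamma,\ 0\le r\le1\}.$$
This set is compact, has dimension $\le\kappa$, and satisfies $Z\cap O=\Gamma\cap O$.

Perturb $F$ off $\Gamma\cup O$. On each copy of $\Delta$, the set $\Gamma$ is the preimage of a fixed closed subset of $\tilde M$. So a perturbation that is small in the strong topology changes neither $\Gamma$ nor $Z$.

General position gives (C1) on $Z$, because $\kappa+(k+1)<n$ and $\kappa+(n-k-2)<n$. It also gives (C2) when required:

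- Failure of injectivity of $dF$ modulo $\xi$ has codimension $n-k-1>2$.
- The closed orbits and the orbits through $F(\Gamma)$ sweep out a set of dimension $\le2$, and $2+2<n$.
- Pairs of points on a common orbit form a set of dimension $\le n+1$, and $4+(n+1)<2n$.

*Step 4: raise the high zeros.* Let $c_0=\min(-2,\min h\circ F)$, and put
$$K_0=\{q\in\tilde M:\ h(q)\ge c_0,\ F(z)\succeq q\text{ for some }z\in Z\}.$$
This set is compact and contains $D_0$. By (C1) and (G1), the set $K=\pi K_0\cup Y$ misses the stable manifolds of the high zeros. Take $\varphi$ from Lemma 5 with $L>b-c_0$. We claim that $Z$ has a neighborhood $U$ with the following three properties.

First, $m^+_\varphi>b$ on $U$. On $Z$ this holds because a backward orbit either has $h\to\infty$ or tends to a high critical point. It extends to a neighborhood by semicontinuity.

Second, at each point of $U$, either $m^-_\varphi<-1$ or $m^-_\varphi\le m^-_{\varphi_a}$. Indeed, for small $U$, compactness of broken orbits shows that $\varphi$ vanishes on the forward orbits from $F(U)$ as long as $h\ge c_0$. Such an orbit either crosses the level $c_0<-1$, or has $\varphi=0\le\varphi_a$ throughout.

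Third, if $n\le2k+2$, then (S4) holds on $U$, jointly for both copies and with the bound $|u(\tau)|\le b+1$. To see this, consider a broken orbit from $F(z)$ to $\tau F(z')$, with $z,z'\in Z$, that passes through a critical point. By (C1) its first critical point is low and its last is high. This contradicts (G1). So (C2) gives (S4) on $Z$. The limiting argument of Lemma 6(b) extends it to a neighborhood.

*Step 5: shrink.* Let $Z_\delta\subset U$ be the closed $\delta$-neighborhood of $Z$, for small $\delta$. It is star-shaped in each disc $\{x\}\times D^k$. Choose a smooth $\chi\ge0$ with zero set $Z_\delta$, and let $\psi_r$, $r\ge0$, be the flow of $-\chi\,y\partial_y$.

Each $\psi_r$ embeds $\Delta$ in itself and fixes a neighborhood of $\Gamma$ pointwise. It therefore maps the complement of $\Gamma$ into itself. Replacing $F$ by $F\circ\psi_r$ thus preserves (S1) and (S2) for $\varphi_a$. It also preserves (S3) and (S4) when they hold. This proves (i).

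For large $r$ we have $\psi_r(\Delta)\subset U$. The three properties of $U$ then give (ii). The joint form of (S4) gives (iii), as in Lemma 6(a). ∎

**Corollary 9.** *Sheets exist for every $t$. All sheets, for all $t\in[0,1]$, have the same class $T$.*

*Proof.* Existence follows from Lemmas 7 and 8.

Given two sheets at the same time $t$, deform the maps $F_a$ as in Lemma 8, and then move each $\varphi_a$ linearly to $\varphi$. This does not change their classes. We now have two bands for the same form $\alpha+d\varphi$. Their classes agree, by Lemma 4(b) if $n\le2k+2$ and by Lemma 4(c) otherwise.

By Lemma 6(b), the common class is locally constant in $t$. ∎

## 7. Proof of Proposition 1

Let $(\alpha_t)_{t\in[0,1]}$ be the Morse path from just after the birth to just before the death. Let $p$ be the zero of index $k$ in question. In the birth chart, $\alpha_0$ has primitive
$$x^3-\epsilon x-|y|^2+|z|^2+\text{const}.$$
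Reparametrizing the $x$-axis gives Morse coordinates at $p$. The death chart gives Morse coordinates for $\alpha_1$ in the same way.

These germs can be joined by a path of Morse coordinates along $(\alpha_t)$, after reflections in the $y$ and $z$ variables of the death chart. Indeed, the group of germs preserving a quadratic form of index $k$ retracts onto $O(k)\times O(n-k)$.

Pull back by an ambient isotopy to make these coordinates independent of $t$. This changes the forms only by Morse paths. Then multiply all forms, and $u$, by a large constant and rescale the coordinates. We are now in the setting of Section 5.

Let $q$ be the zero born with $p$. The plane $z=0$ of the birth chart contains an embedded band $N_0$ with true top $q$. Let $f_0$ be its profile.

**Claim 1: $T(\alpha_0,N_0)$ is the class of $\beta_0$.**

Use the tube given by the coordinate $z$. Then the form defining $T(\alpha_0,N_0)$ has primitive
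$$x^3-sx-|y|^2+|z|^2-\omega(|z|)\rho(x,y)$$
at $s=\epsilon$, where $\rho=g-\bar g$. Critical points can only lie on the $x$-axis, and there the $x$-derivative is positive.

Run the birth backwards, from $s=\epsilon$ to $s=-\epsilon$, keeping the term $\omega\rho$. The $x$-derivative only increases. Then scale $\rho$ to zero. The derivative stays positive by convexity. This gives a Morse path to the form just before the birth, and proves the claim.

Choose $\xi_0$ of the form $a(x)\partial_x+y\partial_y-z\partial_z$ on a box containing $U_0$ and $N_0$. The only non-constant orbit that stays in the box is the transverse connection from $q$ to $p$. So $\xi_0$ can be made Kupka–Smale by a perturbation outside the box. Choose $\xi_1$ likewise, and join the two as in Section 5. The image $Y$ of $N_0$ lies in $W^u(p)\cup W^u(q)$, and is invariant under the backward flow of $\xi_0$.

**Claim 2: $T(\alpha_0,N_0)$ is the class of a sheet.**

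Take a presheet at $t=0$, with profile $f$. Apply Lemma 8 with this $Y$ and with $b>\max f+\max f_0+1$. We obtain a sheet, with band $N$ for $\alpha_0+d\varphi$. Since $\varphi$ vanishes near $Y$, Lemma 4(a) gives
$$T(\alpha_0,N_0)=T(\alpha_0+d\varphi,N_0).$$

If a point $N(v)$ with $x>0$ lay in $Y$, its backward orbit would stay in $Y$. This would give $m^+(\sigma v)\le g(v)+\max f_0+1<b$, a contradiction. Likewise $m^+(o)>b$ shows that the directions of $N$ and $N_0$ at $p$ differ.

So $N$ and $N_0$ are disjoint. They remain so after the small perturbation of Lemma 4(c), if that is needed. Lemma 4(b) proves the claim.

Thus $\beta_0$ represents the class of the sheets at $t=0$. Symmetrically, $\beta_1$ represents the class of the sheets at $t=1$. Corollary 9 gives $\beta_0\sim\beta_1$. This proves Proposition 1 and Theorem A. ∎

## 8. Proof of Theorem B

Now let $n\ge2$, and fix a Riemannian metric. For a form $\alpha$, put
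$$\Phi(\alpha)=\big(\alpha,\ \text{trace-free part of }\nabla\alpha\big).$$
This is a section of the bundle $V=T^*M\oplus S^2_0T^*M$, of rank $n+c_n-1$. It has no zero if $\alpha\in\mathcal I_u$.

**Step 1: a convex space of equations.** Let $\mathcal E$ be the set of pairs $(A,J)$ such that:

- $A:T^*M\to TM$ is symmetric and positive definite;
- $J$ is a divergence-free vector field with $\int_M\alpha(J)=0$.

The integral depends only on $u$, and $\mathcal E$ is convex. Consider the equation
$$\operatorname{div}(A\alpha)+\alpha(J)=0.\tag{2}$$
Put $L\psi=\operatorname{div}(A\,d\psi)+d\psi(J)$. Integration by parts shows that the kernels of $L$ and $L^*$ are the constants. By the Fredholm alternative, (2) has a unique solution $\alpha_{A,J}$ in $u$. It depends smoothly on $(A,J)$.

At a zero of a solution, (2) reads $\langle A,\nabla\alpha\rangle=0$. So the Hessian there is indefinite or zero. Hence *a solution lies in $\mathcal I_u$ if and only if $\Phi$ has no zero.*

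**Step 2: every smooth compact family in $\mathcal I_u$ is a family of solutions.** We first find $A>0$ and a vector field $X$, smooth in the parameter, with
$$\langle A,\nabla\alpha\rangle+\alpha(X)=0.\tag{3}$$
Where $\alpha\ne0$, choose any $A$ and solve for $X$. Near a zero, choose $A_\pm>0$ with $\pm\langle A_\pm,\nabla\alpha\rangle>0$, and take
$$X=0,\qquad A=\langle A_+,\nabla\alpha\rangle A_--\langle A_-,\nabla\alpha\rangle A_+ .$$
Patch these by a partition of unity.

The operator $D\psi=\langle A,\nabla d\psi\rangle+d\psi(X)$ has index zero. Its kernel is the constants, by the strong maximum principle. So $\ker D^*$ is spanned by one function $\varrho$.

If $\varrho$ changed sign, some positive function would be orthogonal to it, and would therefore equal $D\psi$ for some $\psi$. This is impossible at a maximum of $\psi$. So we may take $\varrho\ge0$, and then $\varrho>0$ by the strong maximum principle. Normalized by $\int\varrho=1$, it is smooth in the parameter.

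Put $J=\varrho X-\operatorname{div}(\varrho A)$. The equation $D^*\varrho=0$ says that $\operatorname{div}J=0$. Multiplying (3) by $\varrho$ gives (2) for the pair $(\varrho A,J)$. Integrating (2) gives $\int\alpha(J)=0$, so this pair lies in $\mathcal E$.

**Step 3: transversality.** Suppose $\alpha=\alpha_{A,J}$ and $\Phi(\alpha)(x)=0$. We show that the derivative of $\Phi(\alpha_{A,J})(x)$ with respect to $A$ maps onto $V_x$.

A variation $\dot A$ changes $\alpha$ by $d\psi$, where $L\psi=-\operatorname{div}(\dot A\alpha)$. Take $\dot A$ compactly supported in the non-empty open set $\Omega=\{\alpha\ne0\}$. Then $\dot A\alpha$ is an arbitrary compactly supported vector field on $\Omega$.

Let $\ell(\psi)$ be a linear function of $(d\psi,\nabla d\psi)(x)$ that vanishes on all the resulting $\psi$. Since $\ell(1)=0$, there is a distribution $G$ with $L^*G=\ell$. It is smooth off $x$. The vanishing of $\ell$ says that $dG=0$ on $\Omega$.

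The operator $L^*$ kills constants, and $M\setminus\{x\}$ is connected. By unique continuation for second-order elliptic equations [Ar], $G$ is constant on $M\setminus\{x\}$. Subtract this constant, so that $G$ is supported at $x$. Since $L^*G$ has order at most 2, $G$ is a multiple of $\delta_x$. So $\ell$ is a multiple of $\psi\mapsto L\psi(x)$.

The pairs $(d\psi,\nabla d\psi)(x)$ therefore fill the hyperplane $L\psi(x)=0$. This hyperplane does not contain the pair $(0,\text{metric})$, because $\operatorname{tr}A>0$. Hence it projects onto $V_x$.

**Step 4: connectivity.** Let $m\le c_n-3$. Take a map $S^m\to\mathcal I_u$, which we may assume smooth. Lift it to $\mathcal E$ by Step 2, and extend it over $D^{m+1}$ by convexity.

The zeros of $\Phi$ on $D^{m+1}\times M$ form a compact subset of the interior. By Step 3, finitely many variations of $A$, cut off near the boundary, span $V$ at all these zeros. By parametric transversality, a small perturbation relative to the boundary makes $\Phi$ transverse to the zero section. Since
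$$m+1+n<n+c_n-1,$$
it then has no zero. By Step 1, the disc of solutions lies in $\mathcal I_u$. The case $m=-1$ shows that $\mathcal I_u$ is non-empty.

**Step 5: sharpness.** Let $n\ge3$. A generic homogeneous harmonic cubic $H$ on $\mathbb R^n$ has no critical point other than 0. This follows from Sard's theorem, since the gradients of harmonic cubics span $\mathbb R^n$ at each point of $S^{n-1}$.

Choose a form $\alpha$ that equals $dH$ in a chart around a point $x_0$ and is Morse elsewhere. We first remove its centers.

Let $p$ be a zero of index 0. Since $u\ne0$, there is an embedded arc that starts just before $p$, passes through $p$, avoids the other zeros, and carries a Morse primitive $f$ that eventually falls below $f(p)$. Stop the arc when it first reaches a chosen regular value below $f(p)$.

Apply Lemma 2, with $k=0$, at the other critical points of $f$. Then apply Lemma 3 with $\bar f'<0$. This replaces $p$ by zeros of indices 1 and 2, and changes nothing near $x_0$. Zeros of index $n$ are treated using $-\alpha$.

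Now (3) is locally solvable everywhere: near $x_0$ use the Euclidean Laplacian. So $\alpha$ is a solution of some equation (2), by Step 2. The section $\Phi(\alpha)$ vanishes only at $x_0$. Its derivative there is injective, because for $v\ne0$ the Hessian of $\partial_vH$ is non-zero and indefinite.

By Step 3, we can choose $c_n-1$ variations of $A$ that complete this derivative to an isomorphism onto $V_{x_0}$. They give a small disc $D^{c_n-1}$ of solutions such that $\Phi$ has exactly one zero on $D^{c_n-1}\times M$. This zero is interior and transverse. The boundary sphere lies in $\mathcal I_u$, by Step 1.

Suppose this sphere bounded a disc in $\mathcal I_u$. Gluing the two discs would give a section of the pull-back of $V$ to $S^{c_n-1}\times M$ with exactly one zero, which is transverse. But $V$ has rank greater than $n$, so it has a nowhere vanishing section, and so does its pull-back. This contradicts the invariance of the number of zeros modulo 2. Hence $\pi_{c_n-2}(\mathcal I_u)\neq0$. ∎
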